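\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\Phist{\Phi_{\mathrm{st}}}
\newcommand\Ism[1]{I_{\mathrm{sm}}(#1)}
\newcommand\Iterm[1]{I_{\mathrm{term}}(#1)}
\newcommand\Iklt[1]{I_{\mathrm{klt}}(#1,\Phist)}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\divi{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of Masamura's theorem]{A short proof of Masamura's theorem on indices of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

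\begin{abstract}
We give a short proof of Masamura's theorem comparing the indices of smooth and terminal Calabi--Yau $n$-folds with those of klt Calabi--Yau pairs of dimension $n-1$ with standard coefficients.
A nontrivial deck transformation of a Beauville--Bogomolov cover has no fixed point on one of its invariant factors.
We replace that factor by a smaller one without changing the action on the volume form.
The argument also shows that the indices of smooth Calabi--Yau $n$-folds are exactly the indices of finite order automorphisms of smooth $(n-1)$-folds with trivial canonical divisor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are projective and defined over $\CC$.

A pair $(X,B)$ is \emph{Calabi--Yau} if $m(K_X+B)\sim0$ for some integer $m\ge1$, and the least such $m$ is its \emph{index}.
The index conjecture asserts that, for log canonical pairs, the index is bounded once the dimension and a finite set of coefficients are fixed.
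Kawamata \cite{Kaw86} and Morrison \cite{Mor86} treated terminal $3$-folds, and proofs in all dimensions are given in the recent preprints \cite{OAI26,HLS26}.
We are concerned with a different question, namely how the sets of indices in consecutive dimensions compare.

Write $\Ism n$ and $\Iterm n$ for the sets of indices of smooth and of terminal Calabi--Yau varieties of dimension $n$.
Write $\Iklt n$ for the corresponding set for Kawamata log terminal (klt) pairs with \emph{standard coefficients}, that is, with coefficients in $\Phist=\{1-1/b\mid b\in\ZZ_{\ge1}\}$.
A point has index $1$ by convention.

Machida and Oguiso \cite{MO98} determined $\Ism3$ and $\Iterm3$.
In every dimension, Esser, Totaro and Wang \cite{ETW22} found the conjecturally largest element of $\Iklt{n-1}$ and of $\Iterm n$, and Singh \cite{Sin25} showed that it belongs to $\Ism n$.
Masamura conjectured that $\Iklt{n-1}=\Iterm n$ \cite[Conjecture 1.4]{Mas23}.
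Our purpose is to give a short proof of the main result of that paper:

\begin{thm}[{\cite[Theorem 1.5]{Mas23}}]
\label{main}
For every integer $n\ge1$, we have
\[
	\Ism n\subseteq\Iklt{n-1}\subseteq\Iterm n.
\]
If $n\le3$, then the three sets coincide.
\end{thm}

The difficulty lies in the first inclusion.
The argument in \cite{Mas23}, which is the only one we know of, is an induction on $n$.
It reduces the inclusion to the statement that, for $n\ge3$, every $m$ with $\varphi(m)\le2n$ belongs to $\Iklt{n-1}$, where $\varphi$ is the Euler function \cite[Theorem 1.8]{Mas23}.
That statement takes three families of pairs on weighted projective spaces, and a second induction with a case analysis on the prime factorization of $m$.
We neither use nor reprove it.
Instead we prove the following sharper form of the first inclusion, directly and without induction:

\begin{thm}[Lemma \ref{elliptic} and Theorem \ref{descent}]
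\label{exact}
Let $n,m\ge1$ be integers.
Then $m\in\Ism n$ if and only if some smooth variety $V$ of dimension $n-1$ with $K_V\sim0$ has an automorphism of finite order that acts on $H^0(V,K_V)$ by a primitive $m$-th root of unity.
\end{thm}

Here is the idea.
If a smooth Calabi--Yau variety has index $m>1$, then some deck transformation $g$ of a Beauville--Bogomolov cover multiplies the volume form by a primitive $m$-th root of unity.
Since $g$ has no fixed point, it has none on the abelian factor, or none on one cycle of simply connected factors.
In the first case, we replace the abelian factor by the image of $1-u$, where $u$ is the linear part of $g$.
In the second case, the holomorphic Lefschetz formula allows us to replace the cycle by a hypersurface in an ordinary projective space.
Either way the dimension drops and the root of unity is unchanged.

\begin{rem}
Several ingredients come from earlier work.
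The use of the decomposition theorem and the Lefschetz formula to study indices goes back to Beauville \cite{Bea83b}; see \cite{BNWS11,OS11} for the symplectic case.
Both tools are used in \cite{Mas23}, as is the composition of an automorphism around a cycle.
Lemmas \ref{quotient} and \ref{elliptic} are standard.
The proof of the second inclusion is that of \cite[Corollary 4.1]{ETW22} and \cite[Proposition 3.1]{Mas23}, and its variant with a crepant resolution appears in \cite{Sin25}.
Splitting off the part of an abelian variety on which a group acts by translations is familiar from hyperelliptic varieties; see \cite{BDN24}.
Our contribution is the replacement argument of Sections \ref{sec smaller} and \ref{sec smooth}.

For $n=3$, the equalities in Theorem \ref{main} are deduced in \cite{Mas23} from the lists of \cite{MO98}.
We need only the earlier theorem of Kawamata and Morrison on singular $3$-folds (Theorem \ref{KM}), and no classification of automorphisms of K3 surfaces.
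\end{rem}

\begin{rem}
The reduction in \cite{Mas23} uses the bound $\varphi(m)\le2n$ for automorphisms of abelian $n$-folds.
This bound does not hold in general (Remark \ref{example}), so the proof below also closes a gap.
\end{rem}

\section{Preliminaries}

\subsection{Singularities}

Our terminology for pairs follows \cite{KM98}.
For a $\QQ$-divisor $D$, the notation $D\sim0$ means that $D$ is integral and principal.

A variety $X$ with canonical singularities has a \emph{terminalization}: a birational morphism $f\colon X'\to X$ with $X'$ terminal and $\QQ$-factorial and $K_{X'}=f^*K_X$ \cite[Corollary 1.4.3]{BCHM10}.
If $X$ is Calabi--Yau, then $X'$ is Calabi--Yau of the same index, because $f^*$ and $f_*$ preserve principal divisors.

\subsection{Multipliers of automorphisms}

We call a variety $V$ \emph{$K$-trivial} if it has canonical singularities and $K_V\sim0$.
An automorphism $g$ of such a variety acts on the line $H^0(V,K_V)$ by a scalar $\lambda(g)$, which we call its \emph{multiplier}.
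The map $\lambda\colon\Aut(V)\to\CC^\times$ is a homomorphism, and on a product we have $\lambda(g\times g')=\lambda(g)\lambda(g')$.
The order of $\lambda(g)$ is also called the index of $g$.

\begin{defi}
For $d\ge0$, let $M(d)\subseteq\CC^\times$ be the set of multipliers of finite order automorphisms of smooth $K$-trivial varieties of dimension $d$.
In particular, $M(0)=\{1\}$.
\end{defi}

Taking products, in particular with the identity of an elliptic curve, we get
\begin{equation}
\label{product}
	M(d)\cdot M(d')\subseteq M(d+d'),\qquad M(d)\subseteq M(d+1).
\end{equation}

Let $V$ be $K$-trivial, let $G\subseteq\Aut(V)$ be finite, and let $\pi\colon V\to X=V/G$ be the quotient map.
The \emph{quotient pair} is $(X,B)$ with $B=\sum_D(1-1/e_D)D$, where $e_D$ is the ramification index of $\pi$ over the prime divisor $D$.

\begin{lem}
\label{quotient}
The quotient pair is a klt Calabi--Yau pair with standard coefficients, and its index is the order of the cyclic group $\lambda(G)$.
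\end{lem}

\begin{proof}
Let $l\ge1$.
The $G$-invariant rational $l$-canonical forms on $V$ are the pullbacks of the rational $l$-canonical forms $\eta$ on $X$.
For $\eta\ne0$, the Hurwitz formula gives
\[
	\divi(\pi^*\eta)=\pi^*(\divi\eta+lB).
\]
Hence $l(K_X+B)\sim0$ if and only if $V$ has an invariant $l$-canonical form with divisor $0$.
The forms with divisor $0$ are the nonzero scalar multiples of $\omega^{\otimes l}$, where $\omega$ spans $H^0(V,K_V)$.
They are invariant if and only if $|\lambda(G)|$ divides $l$.
Finally, $(X,B)$ is klt by \cite[Proposition 5.20]{KM98}, since $K_V=\pi^*(K_X+B)$ and $V$ is klt.
\end{proof}

Conversely, every klt Calabi--Yau pair with standard coefficients is the quotient pair of a $K$-trivial variety, its \emph{index-one cover}, by a finite cyclic group \cite[Corollary 2.51]{Kol13}.

\subsection{The decomposition theorem}

Let $Y$ be a simply connected smooth $K$-trivial variety of dimension $d\ge2$.
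It is \emph{strict Calabi--Yau} if it has no nonzero holomorphic $i$-form for $0<i<d$.
It is \emph{irreducible symplectic} if $d=2r$ and its space of holomorphic forms has a basis $1,\sigma,\dots,\sigma^r$, where $\sigma$ is a $2$-form.

\begin{thm}[{\cite{Bea83a}, \cite[\S\S1, 3]{Bea83b}}]
\label{BB}
Every smooth Calabi--Yau variety has a finite \'etale cover of the form
\[
	V=A\times Y_1\times\dots\times Y_s,
\]
where $A$ is an abelian variety, possibly a point, and each $Y_i$ is strict Calabi--Yau or irreducible symplectic.
Every automorphism of such a product is given by an automorphism of the variety $A$, a permutation $\rho$ of $\{1,\dots,s\}$, and isomorphisms $Y_i\to Y_{\rho(i)}$.
\end{thm}

The cover can be chosen Galois.
Indeed, the $Y_i$ are simply connected, so passing to the Galois closure only replaces $A$ by an isogenous abelian variety.

\subsection{The Lefschetz formula}

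We use the holomorphic Lefschetz formula in the following form.
It is the complex conjugate of the usual statement for the groups $H^i(Y,\OO_Y)$.

\begin{thm}[{\cite[Theorem (4.6)]{AS68}}]
\label{lefschetz}
If a finite order automorphism $h$ of a smooth variety $Y$ has no fixed point, then
\[
	\sum_i(-1)^i\tr\bigl(h^*\mid H^0(Y,\Omega_Y^i)\bigr)=0.
\]
\end{thm}

\section{The second inclusion and indices in low dimensions}

This section proves the parts of Theorem \ref{main} that lead from pairs to varieties.
They rest on one construction.

\begin{lem}
\label{elliptic}
Let $g$ be a finite order automorphism of a $K$-trivial variety $V$ of dimension $n-1$.
Then $\ord\lambda(g)\in\Iterm n$.
If $V$ is smooth, then $\ord\lambda(g)\in\Ism n$.
\end{lem}

\begin{proof}
Let $\tau$ be a translation of an elliptic curve $E$ with the same order as $g$.
The group $\langle g\times\tau\rangle$ acts freely on $V\times E$.
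Thus the quotient $X$ is canonical, and it is smooth if $V$ is.
As $\lambda(g\times\tau)=\lambda(g)$, Lemma \ref{quotient} shows that $X$ is Calabi--Yau of index $\ord\lambda(g)$.
So is a terminalization of $X$.
\end{proof}

\begin{prop}
\label{second}
Let $n\ge1$ and $m\in\Iklt{n-1}$.
Then $m\in\Iterm n$.
If $n\le3$, then every positive divisor of $m$ belongs to $\Ism n$.
\end{prop}

\begin{proof}
Let $V$ be the index-one cover of a pair realizing $m$, and let $g$ generate its Galois group.
By Lemma \ref{quotient}, $\lambda(g)$ has order $m$, so $m\in\Iterm n$ by Lemma \ref{elliptic}.

If $n\le3$, then $V$ is smooth or is a surface with Du Val singularities.
Its minimal resolution is therefore $K$-trivial.
By uniqueness of the minimal resolution, $g$ lifts to it, with the same multiplier.
Now apply Lemma \ref{elliptic} to the powers of the lift.
\end{proof}

For singular $3$-folds we use the following classical result.
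It is collected in this form in \cite[\S2.3]{Jia16}.

\begin{thm}[\cite{Kaw86,Mor86}]
\label{KM}
Let $X$ be a $\QQ$-factorial terminal Calabi--Yau $3$-fold.
If $h^1(\OO_X)>0$, then $X$ is smooth.
If $h^1(\OO_X)=0$ and $\chi(\OO_X)\ge1$, then the index of $X$ belongs to $\{2,3,4,5,6,8,10,12\}$.
\end{thm}

\begin{prop}
\label{low}
If $1\le n\le3$, then $\Iterm n\subseteq\Ism n$.
\end{prop}

\begin{proof}
Terminal varieties of dimension at most $2$ are smooth, so let $n=3$.
Take four general lines $L_i\subset\PP^2$ and put
\[
	B=\sum_{i=1}^4\Bigl(1-\frac1{b_i}\Bigr)L_i,
	\qquad (b_1,\dots,b_4)=(2,3,8,24)\ \text{or}\ (2,5,5,10).
\]
In both cases $\sum_i1/b_i=1$, so $(\PP^2,B)$ is a klt Calabi--Yau pair, of index $24$ or $10$ respectively.
By Proposition \ref{second}, all positive divisors of $24$ and of $10$ belong to $\Ism3$.

Now let $X$ be a terminal Calabi--Yau $3$-fold of index $m$.
Passing to a terminalization, we may assume that $X$ is $\QQ$-factorial.
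We are done if $X$ is smooth or $m=1$.
Otherwise $h^1(\OO_X)=0$ by Theorem \ref{KM}, and $h^3(\OO_X)=h^0(K_X)=0$ by Serre duality.
Thus $\chi(\OO_X)\ge1$, and Theorem \ref{KM} shows that $m$ divides $24$ or $10$.
\end{proof}

\section{Existence of smaller varieties with the same multiplier}
\label{sec smaller}

In this section we lower the dimension for two kinds of automorphisms without fixed points.
We begin with abelian varieties.

\begin{prop}
\label{abelian}
Let $g$ be a finite order automorphism of an abelian variety $A$ with no fixed point.
Then $\lambda(g)\in M(\dim A-1)$.
\end{prop}

\begin{proof}
Write $g(x)=u(x)+a$, where $u$ is a group automorphism of finite order, and consider the abelian subvariety $A'=(1-u)(A)$.
Since $g$ has no fixed point, $a\notin A'$, so $\dim A'<\dim A$.
The map $u$ preserves $A'$ and induces the identity on $A/A'$.
Hence
\[
	\lambda(g)=\det(du\mid T_0A)=\det(du\mid T_0A')=\lambda(u|_{A'}).
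\]
This lies in $M(\dim A')$, which is contained in $M(\dim A-1)$ by \eqref{product}.
\end{proof}

For the simply connected factors, the replacement will be a hypersurface.

\begin{lem}
\label{roots}
If $k\ge2$ and $\zeta^k=1$, then $\zeta\in M(k-1)$.
\end{lem}

\begin{proof}
The partial derivatives of
\[
	F=x_0^kx_1+x_1^{k+1}+\dots+x_k^{k+1}
\]
vanish simultaneously only at the origin.
So $\{F=0\}\subset\PP^k$ is smooth of dimension $k-1$, and it is $K$-trivial by adjunction.
Its volume form is the residue of
\[
	\frac1F\sum_{i=0}^k(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_k.
\]
The substitution $x_0\mapsto\zeta x_0$ fixes $F$ and multiplies this form by $\zeta$.
\end{proof}

\begin{prop}
\label{cycle}
Let $Y$ be strict Calabi--Yau or irreducible symplectic of dimension $d$, let $h\in\Aut(Y)$, and let $e\ge1$.
Suppose that the automorphism
\[
	g(y_1,\dots,y_e)=(h(y_e),y_1,\dots,y_{e-1})
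\]
of $Y^e$ has finite order and no fixed point.
Then $\lambda(g)\in M(de-1)$.
\end{prop}

\begin{proof}
Since $g^e=h\times\dots\times h$, the automorphism $h$ has finite order.
It has no fixed point $y$, for otherwise $g$ would fix $(y,\dots,y)$.
Pulling back the product volume form by $g$ moves one $d$-form past $e-1$ others, so
\[
	\lambda(g)=(-1)^{d(e-1)}\lambda(h).
\]
We apply Theorem \ref{lefschetz} to $h$.
If $Y$ is strict Calabi--Yau, it gives $1+(-1)^d\lambda(h)=0$, so $\lambda(g)^2=1$.
If $Y$ is irreducible symplectic with $d=2r$ and $h^*\sigma=c\sigma$, it gives $1+c+\dots+c^r=0$, so $c^{r+1}=1$.
In that case $\lambda(g)=\lambda(h)=c^r$, and therefore $\lambda(g)^{r+1}=1$.

In both cases $\lambda(g)^k=1$ for some $k$ with $2\le k\le d$.
By Lemma \ref{roots} and \eqref{product}, we get $\lambda(g)\in M(k-1)\subseteq M(de-1)$.
\end{proof}

\section{Indices in the smooth case}
\label{sec smooth}

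We can now prove the remaining implication of Theorem \ref{exact}, and with it Theorem \ref{main}.

\begin{thm}
\label{descent}
If $n\ge1$ and $m\in\Ism n$, then $M(n-1)$ contains a primitive $m$-th root of unity.
\end{thm}

\begin{proof}
Since $1\in M(n-1)$, we may assume that $m>1$.
Let $X$ be a smooth Calabi--Yau $n$-fold of index $m$.
Write $X=V/G$, where $V=A\times\prod_iY_i$ is a Galois cover as in Theorem \ref{BB}.
By Lemma \ref{quotient}, there is $g\in G$ such that $\lambda(g)$ has order $m$.
As $G$ acts freely and $g\ne1$, the automorphism $g$ has no fixed point.

Group the $Y_i$ according to the cycles of the permutation induced by $g$.
This writes $g$ as a product of automorphisms of blocks: one block is $A$, and each other block is the product of the $Y_i$ in a cycle.
A fixed point in every block would give a fixed point of $g$.
Hence
\[
	V=W\times Z,\qquad g=g_W\times g_Z,
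\]
where $W$ is a block on which $g_W$ has no fixed point, and $Z$ is the product of the other blocks.
Both $g_W$ and $g_Z$ have finite order.

We claim that $\lambda(g_W)\in M(\dim W-1)$.
If $W=A$, this is Proposition \ref{abelian}.
Otherwise, after renumbering, $g_W$ is given by isomorphisms $Y_1\to\dots\to Y_e\to Y_1$.
Use the first $e-1$ of them to identify each of these factors with $Y_1$.
Then $g_W$ has the form in Proposition \ref{cycle}, which proves the claim.
By \eqref{product},
\[
	\lambda(g)=\lambda(g_W)\lambda(g_Z)\in M(\dim W-1)\cdot M(\dim Z)\subseteq M(n-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\in\Ism n$.
Theorem \ref{descent} gives a finite order automorphism $g$ of a smooth $K$-trivial $(n-1)$-fold with $\ord\lambda(g)=m$.
By Lemma \ref{quotient}, the quotient pair by $\langle g\rangle$ shows that $m\in\Iklt{n-1}$.
The second inclusion is contained in Proposition \ref{second}.
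For $n\le3$, Proposition \ref{low} turns both inclusions into equalities.
\end{proof}

\begin{rem}
\label{example}
The following example is not needed for the proof.
For $p=5,7$, let $J_p$ be the Jacobian of the curve $y^2=x^p-1$, and let $\zeta_p$ be a primitive $p$-th root of unity.
The map $x\mapsto\zeta_px$ multiplies the holomorphic form $x^{j-1}dx/y$ by $\zeta_p^j$ for $1\le j\le(p-1)/2$.
It therefore induces automorphisms of $J_5$ and $J_7$ with multipliers $\zeta_5^3$ and $\zeta_7^6$.
Together with a translation of order $35$ on an elliptic curve $E$, they give an automorphism of the abelian $6$-fold $J_5\times J_7\times E$ with index $35$ and no fixed point.
Since $\varphi(35)=24>12$, the bound $\varphi(m)\le2n$ stated in \cite[Proposition 2.10 and Corollary 2.11]{Mas23} fails here.
The reason is that the $l$-th cyclotomic polynomial need not divide the minimal polynomial of an integral matrix of order $l$.
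Proposition \ref{abelian} takes the place of that bound.
\end{rem}

\end{document}
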